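\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\YY}{\mathcal Y}
\newcommand{\RR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\df}{def}
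\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Ulam stability of Lie algebras through operator convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ioos, Kazhdan and Polterovich proved a stability theorem for matrices which almost satisfy the commutation relations and the Casimir identity of $\mathfrak{su}(2)$, and they conjectured that it extends to all compact Lie algebras. We prove this conjecture using the operator convolutions of quantum harmonic analysis. The method gives more: (1) stability needs no assumption on the Casimir element, the dimension or the size of the matrices, (2) the distance to a representation is linear in the defect, which improves the known bound even for $\mathfrak{su}(2)$, (3) the same holds in every Schatten norm, and (4) we can decide for every finite-dimensional real Lie algebra whether it is stable, and at which rate.
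\end{abstract}

\tableofcontents

\section{Introduction}

Ulam's stability problem asks whether an approximate solution of an algebraic equation must be close to an exact one. For unitary representations of compact or amenable groups, the answer is positive, with bounds that do not depend on the dimension \cite{GKR,Kazhdan}. Much less is known for Lie algebras, although approximate commutation relations are what quantization usually produces. We fix some notation in order to state the problem.

Let $\fg$ be a finite-dimensional real Lie algebra with a Euclidean norm $|\cdot|$. Let $\HH\neq 0$ be a finite-dimensional Hilbert space and $\fu(\HH)$ the Lie algebra of skew-Hermitian operators on it. For $1\le p\le\infty$ we write $\|\cdot\|_p$ for the unnormalized Schatten norm, so that $\|\cdot\|_\infty$ is the operator norm. For a linear map $x:\fg\to\fu(\HH)$ we put $\|x\|_p=\sup_{|a|\le1}\|x(a)\|_p$ and
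\[
F_x(a,b)=[x(a),x(b)]-x([a,b]).
\]
By a \emph{representation} we always mean such a map with $F_x=0$. The two quantities to be compared are
\[
\df_p(x)=\sup_{|a|,|b|\le1}\|F_x(a,b)\|_p,\qquad \dist_p(x)=\inf_\rho\|x-\rho\|_p,
\]
where $\rho$ runs through the representations of $\fg$ on the same space $\HH$. We call $\fg$ \emph{$p$-stable} if $\dist_p(x)\to0$ as $\df_p(x)\to0$, uniformly in $\HH$ and $x$. No bound on $\|x\|_p$ is imposed. This matters, since the generators grow without bound in the semiclassical limit.

For abelian $\fg$ and $p=\infty$, this is the problem of almost commuting Hermitian matrices. It has a positive answer for two matrices \cite{Lin,KS} and a negative one for three \cite{Voiculescu,Davidson}. The study of semisimple algebras was started by L.~Ioos, D.~Kazhdan and L.~Polterovich. With $L_1,L_2,L_3$ a basis of $\mathfrak{su}(2)$ satisfying $[L_j,L_{j+1}]=L_{j+2}$, their result \cite[Theorem 1.2]{IKP} reads as follows.

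\begin{theorem*}[Ioos--Kazhdan--Polterovich]
Fix $r>0$ and $c\in\RR$. Let $k\in\mathbb N$ be large and let $x:\mathfrak{su}(2)\to\fu(\HH)$ satisfy
\[
\Big\|\sum_j x(L_j)^2+\Big(\frac{k^2}{4}+\frac{kc}{2}\Big)I\Big\|_\infty\le r,\qquad \df_\infty(x)\le \frac rk .
\]
Then $c\in\mathbb Z$. If moreover $\dim\HH<2(k+c)$, then $\dim\HH=k+c$ and there is an irreducible representation $\rho$ with $\|x-\rho\|_\infty=O(1)$.
\end{theorem*}

They conjectured that the analogous statement, with the first condition given by the Casimir element, holds for all compact Lie algebras \cite[Conjecture 1.4]{IKP}. Their proof follows the spectrum of $x(L_3)$ by means of ladder operators, and they point out that the general case needs a different idea. For general compact algebras they obtain a conditional result by a Newton scheme. It assumes that the operator $A\mapsto\sum_j[[A,x(e_j)],x(e_j)]$ is invertible on traceless matrices, and its bounds depend on the norm of the inverse. Here $(e_j)$ is orthonormal for the Killing form, so we read the conjecture as a statement on compact semisimple algebras. We know of no further progress on it.

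We show that stability follows from the commutation relations alone.

\begin{theorem*}
For every compact semisimple Lie algebra $\fk$ there are $\eps_0,C>0$ such that, for all $\HH$, all $1\le p\le\infty$ and all linear $x:\fk\to\fu(\HH)$ with $\df_p(x)\le\eps_0$,
\[
\dist_p(x)\le C\df_p(x).
\]
\end{theorem*}

The conjecture is a consequence, with the optimal error $O(1/k)$ in place of $O(1)$. We then settle the stability problem for all real Lie algebras. Recall that $\fg$ is \emph{of type R} if every $\ad a$ has purely imaginary spectrum. Each $\fg$ has a largest quotient $\fg_R$ of type R. From now on, a \emph{compact} Lie algebra is the direct sum of a compact semisimple and an abelian one, either of which may be zero.

\begin{theorem*}
A real Lie algebra $\fg$ is $\infty$-stable if and only if $\fg_R$ is compact with center of dimension at most two. For $p<\infty$, it is $p$-stable if and only if $\fg_R$ is compact with center of dimension at most one.
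\end{theorem*}

Our approach comes from the treatment of Heisenberg-smooth operators by Fulsche and van Luijk \cite{FvL}, which is based on Werner's quantum harmonic analysis \cite{Werner}. There, commutators with the generators of a representation are viewed as derivatives of an operator along group shifts $\alpha_z$. A derivative of the convolution $f*A=\int f(z)\alpha_z(A)\,dz$ can be moved onto the function $f$. It is then controlled in every Schatten norm, however large the generators are. Moreover, the differentiable operators form a spectrally invariant algebra. We apply these principles to a shift which is only approximately a group action. It acts by the exponentials of $x$ from the left and by a true representation $\pi$ from the right. Convolving the identity operator with a bump function then gives an operator with small derivatives, and its unitary part conjugates $d\pi$ to a representation close to $x$.

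Three other ingredients have precedents. That small curvature forces small holonomy on a simply connected manifold, uniformly in the rank of the bundle, is familiar from Gromov's work on $K$-area \cite{Gromov}. The representation $\pi$ is found by the averaging method of Grove, Karcher and Ruh \cite{GKR} and Kazhdan \cite{Kazhdan}. For exact one-parameter groups, smoothing was used to compare the generators of nearby groups in \cite{BR,BHR}.

The paper is organized as follows. Section \ref{sec:ss} proves the linear estimate for compact semisimple algebras, and Section \ref{sec:conj} deduces the conjecture. In Section \ref{sec:center} we allow for a center. Section \ref{sec:all} contains the classification of stable Lie algebras, together with the optimal rates.

\section{The stability theorem and its proof in the compact semisimple case}\label{sec:ss}

Let $\fk$ be compact semisimple, with an invariant inner product. The simply connected Lie group $G$ with Lie algebra $\fk$ is compact by Weyl's theorem. We regard it as a matrix group and write $dg$ for its normalized Haar measure. We fix $p$ and a linear map $x:\fk\to\fu(\HH)$ with $\df_p(x)\le\eps$.

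The constants hidden in $\lesssim$ may depend on the Lie algebra and on auxiliary choices made on it or on $G$. They never depend on $\HH$, $p$ or $x$. We will freely use $\|A\|_\infty\le\|A\|_p=\|A^*\|_p$ and $\|BAC\|_p\le\|B\|_\infty\|A\|_p\|C\|_\infty$.

We begin with the form of spectral invariance that we need. It says that taking the unitary part does not increase derivatives by much.

\begin{lemma}\label{lem:polar}
Let $W$ be a contraction with $\|I-W\|_\infty\le\frac14$. Then $V=W(W^*W)^{-1/2}$ is unitary, and for all $X,Y\in\fu(\HH)$,
\[
\|XV-VY\|_p\le5\,\|XW-WY\|_p .
\]
\end{lemma}
\begin{proof}
Put $E=XW-WY$ and $B=W^*W$. Then $W$ is invertible, $\|I-B\|_\infty\le\frac12$ and $[Y,B]=E^*W+W^*E$. Write $(1-t)^{-1/2}=\sum_nc_nt^n$, where $c_n\ge0$. By the product rule,
\[
\|[Y,B^{-1/2}]\|_p\le\sum_{n\ge1}nc_n2^{1-n}\,\|[Y,B]\|_p=\sqrt2\,\|[Y,B]\|_p\le2\sqrt2\,\|E\|_p .
\]
The claim follows from $XV-VY=EB^{-1/2}+W[Y,B^{-1/2}]$ and $\|B^{-1/2}\|_\infty\le\sqrt2$.
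\end{proof}

Next, we integrate $x$ along paths in $G$. One can think of $x$ as an invariant connection on $G\times\HH$ with curvature $F_x$. The following is the usual formula for the variation of parallel transport. The size of $x$ does not enter, because parallel transport is unitary.

\begin{lemma}\label{lem:hol}
Let $J$ be an interval and $h:J\times[0,1]\to G$ a smooth map with $h(s,0)=e$. Put $\xi=(\partial_th)h^{-1}$ and $\eta=(\partial_sh)h^{-1}$, and let $u(s,t)$ solve $\partial_tu=x(\xi)u$, $u(s,0)=I$. Then
\[
\big\|\partial_su(s,1)-x(\eta(s,1))\,u(s,1)\big\|_p\le\eps\int_0^1|\xi(s,t)|\,|\eta(s,t)|\,dt .
\]
\end{lemma}
\begin{proof}
The operators $u(s,t)$ are unitary, and $\partial_s\xi-\partial_t\eta=-[\xi,\eta]$. The function $w=\partial_su-x(\eta)u$ vanishes at $t=0$ and satisfies
\begin{align*}
\partial_tw&=x(\partial_s\xi-\partial_t\eta)u+x(\xi)\partial_su-x(\eta)x(\xi)u\\
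&=x(\xi)w+F_x(\xi,\eta)u .
\end{align*}
Hence $\partial_t(u^*w)=u^*F_x(\xi,\eta)u$. Now integrate over $t$.
\end{proof}

Choose an open ball around $0\in\fk$ which $\exp$ maps diffeomorphically onto an open set $\Omega\subset G$, and denote the inverse map by $\log$. Since $\exp$ maps some closed ball onto $G$, we can extend $\log$ to a bounded Borel map $\ell:G\to\fk$ with $\exp\ell(g)=g$. We also fix $f\in C_c^\infty(\Omega)$ with $f\ge0$ and $\int f\,dg=1$. The role of the Weyl operators will be played by the unitaries
\[
U(g)=e^{x(\ell(g))},\qquad g\in G.
\]
For a function $\phi$ on $G$ and $a\in\fk$, we write $D_a\phi(g)=\frac{d}{ds}\big|_{s=0}\phi(\exp(sa)g)$.

\begin{lemma}\label{lem:U}
The map $U$ has the following properties.
\begin{enumerate}[(1)]
\item $\|U(gg')-U(g)U(g')\|_p\lesssim\eps$ for all $g,g'\in G$.
\item $\|D_aU(g)-x(a)U(g)\|_p\lesssim\eps|a|$ for all $g\in\operatorname{supp}f$ and $a\in\fk$.
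\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Z$ be the compact set of all $z=(a,b,c)\in\fk^3$ with $|a|,|b|,|c|\le\sup|\ell|$ and $\exp a\exp b=\exp c$. It suffices to prove
\begin{equation}\label{eq:triangle}
\|e^{-x(c)}e^{x(a)}e^{x(b)}-I\|_p\lesssim\eps,\qquad (a,b,c)\in Z .
\end{equation}
For $j=1,2,3$, choose a smooth function $\phi_j$ on $[0,1]$ which equals $0$ for $t\le\frac{j-1}3$ and $1$ for $t\ge\frac j3$. For $z\in Z$,
\[
\gamma_z(t)=\exp(-\phi_3(t)c)\exp(\phi_2(t)a)\exp(\phi_1(t)b)
\]
is a smooth loop at $e$. Its holonomy, that is, the value at $t=1$ of the solution of $u'=x(\gamma_z'\gamma_z^{-1})u$, $u(0)=I$, equals $e^{-x(c)}e^{x(a)}e^{x(b)}$. For a smooth homotopy of loops based at $e$ we have $\eta(s,1)=0$. By Lemma \ref{lem:hol}, the holonomies of its two ends therefore differ by at most $\eps\iint|\xi||\eta|\,ds\,dt$. This integral depends only on the homotopy.

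Fix $z_0\in Z$. As $G$ is simply connected, there is a smooth based homotopy from the constant loop to $\gamma_{z_0}$. For all $z$ in a small neighborhood of $z_0$ in $Z$,
\[
h_z(s,t)=\gamma_{z_0}(t)\exp\big(s\log(\gamma_{z_0}(t)^{-1}\gamma_z(t))\big)
\]
is a smooth based homotopy from $\gamma_{z_0}$ to $\gamma_z$, and its first derivatives are bounded uniformly in $z$. Thus \eqref{eq:triangle} holds on this neighborhood, which does not depend on $x$. Finitely many such neighborhoods cover $Z$.

(2) Apply Lemma \ref{lem:hol} to $h(s,t)=\exp\big(t\log(\exp(sa)g)\big)$, with $s$ near $0$. Here $\xi=\log(\exp(sa)g)$ does not depend on $t$, so that $u(s,1)=U(\exp(sa)g)$. Also $\eta(s,1)=a$. At $s=0$ we have $|\xi|\lesssim1$ and $|\eta|\lesssim|a|$, uniformly for $g$ in the compact set $\operatorname{supp}f$.
\end{proof}

We now replace $U$ by a representation of $G$. The argument is the classical one of \cite{GKR,Kazhdan}, in a form close to \cite{BOT}. We include it because we need it for Borel maps and Schatten norms, and later on also with control of some derivatives. For a nonempty bounded set $\YY\subset\fu(\HH)$, let
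\[
|A|_\YY=\sup_{y\in\YY}\|[y,A]\|_p,\qquad\|A\|_{C^1}=\|A\|_p+|A|_\YY .
\]
In the present section only $\YY=\{0\}$ will be used. The norm $\|\cdot\|_{C^1}$ is submultiplicative and invariant under taking adjoints. If $T$ is a contraction with $|T|_\YY\le2$, the product rule gives
\begin{equation}\label{eq:module}
\|TA\|_{C^1}\le3\|A\|_{C^1},\qquad\|AT\|_{C^1}\le3\|A\|_{C^1}.
\end{equation}

\begin{lemma}\label{lem:avg}
Let $U$ be any Borel map from $G$ to the unitary group of $\HH$ such that, for all $g,h\in G$,
\[
|U(g)|_\YY\le\tfrac12,\qquad\|U(gh)-U(g)U(h)\|_{C^1}\le\delta\le10^{-4}.
\]
Then there is a continuous unitary representation $\pi$ of $G$ with $\|U(g)-\pi(g)\|_{C^1}\le8\delta$ for all $g$.
\end{lemma}
\begin{proof}
We describe one step of an iteration, for which we only assume $|U(g)|_\YY\le1$. Put
\[
T(g)=\int_GU(gh)U(h)^*\,dh .
\]
These operators are contractions, with $T(e)=I$ and $T(g)^*=T(g^{-1})$. They depend continuously on $g$, since translation is continuous in $L^1(G)$. By \eqref{eq:module} we have $\|T(g)-U(g)\|_{C^1}\le3\delta$. Hence $|T(g)|_\YY\le2$, and $R(g,h)=U(gh)-T(g)U(h)$ satisfies $\|R(g,h)\|_{C^1}\le10\delta$. Multiplying out and using the invariance of the Haar measure, we find
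\[
\int_GR(g,h)R(g',h)^*\,dh=T(gg'^{-1})-T(g)T(g')^* .
\]
Therefore both $T(gg')-T(g)T(g')$ and $S(g)=I-T(g)T(g)^*$ have $C^1$-norm at most $100\delta^2$.

The map $U'(g)=(I-S(g))^{-1/2}T(g)$ is continuous with unitary values. The binomial series gives $\|(I-S(g))^{-1/2}-I\|_{C^1}\le100\delta^2$, so that $\|U'(g)-T(g)\|_{C^1}\le300\delta^2$. Using \eqref{eq:module} once more, we obtain
\[
\|U'(g)-U(g)\|_{C^1}\le4\delta,\qquad\|U'(gg')-U'(g)U'(g')\|_{C^1}\le2200\,\delta^2\le\frac\delta2 .
\]
We repeat the step with $\delta/2,\delta/4,\dots$ in place of $\delta$. All iterates stay within $8\delta\le\frac12$ of the original map, so the assumption $|\cdot|_\YY\le1$ persists. They converge uniformly, and the limit is the desired $\pi$.
\end{proof}

Let $\eps$ be small. Lemmas \ref{lem:U} and \ref{lem:avg} provide a continuous, hence smooth, unitary representation $\pi$ with
\begin{equation}\label{eq:close}
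\|U(g)-\pi(g)\|_p\lesssim\eps,\qquad g\in G.
\end{equation}
This estimate cannot simply be differentiated. Indeed, conjugating $\pi$ by a unitary at distance $\eps$ from $I$ preserves \eqref{eq:close}, but may move $d\pi$ by an amount of order $\eps\|d\pi\|_\infty$. The lost derivative is recovered by convolution. In analogy with \cite{FvL}, we define the shift, the derivatives and the convolutions of an operator $A$ by
\[
\alpha_g(A)=U(g)A\pi(g)^*,\qquad\partial_aA=x(a)A-A\,d\pi(a),\qquad\phi*A=\int_G\phi(g)\alpha_g(A)\,dg .
\]

\begin{lemma}\label{lem:conv}
For every operator $A$ and every $a\in\fk$,
\[
\|\partial_a(f*A)+(D_af)*A\|_p\lesssim\eps\,|a|\,\|A\|_\infty .
\]
\end{lemma}
\begin{proof}
The function $g\mapsto\alpha_g(A)$ is smooth on $\Omega$. Since $\pi(\exp(sa)g)^*=\pi(g)^*e^{-s\,d\pi(a)}$, its derivative is
\[
D_a\alpha_g(A)=\partial_a\big(\alpha_g(A)\big)+\big(D_aU(g)-x(a)U(g)\big)A\pi(g)^* .
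\]
Multiply by $f(g)$ and integrate. By invariance of the Haar measure, the left-hand side becomes $-(D_af)*A$. The first term on the right becomes $\partial_a(f*A)$, and the second is estimated by Lemma \ref{lem:U}(2).
\end{proof}

We apply this to the contraction
\[
W=f*I .
\]
By \eqref{eq:close} we have $\|\alpha_g(I)-I\|_p\lesssim\eps$. Since $\int f\,dg=1$ and $\int D_af\,dg=0$, it follows that
\[
\|W-I\|_p\lesssim\eps,\qquad\|(D_af)*I\|_p=\Big\|\int_GD_af(g)\big(\alpha_g(I)-I\big)\,dg\Big\|_p\lesssim\eps|a| .
\]
Lemma \ref{lem:conv} now gives $\|x(a)W-W\,d\pi(a)\|_p\lesssim\eps|a|$. For small $\eps$, Lemma \ref{lem:polar} applies, and the unitary part $V$ of $W$ satisfies
\begin{equation}\label{eq:final}
\|x(a)-V\,d\pi(a)V^*\|_p=\|x(a)V-V\,d\pi(a)\|_p\lesssim\eps|a| .
\end{equation}
As $V\,d\pi(\cdot)V^*$ is a representation, we have proved the stability theorem:

\begin{theorem}\label{thm:ss}
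Let $\fk$ be compact semisimple. There are $\eps_0,C>0$, depending only on $\fk$ and its norm, such that $\dist_p(x)\le C\df_p(x)$ whenever $1\le p\le\infty$ and $\df_p(x)\le\eps_0$.
\end{theorem}

\begin{remark}
The nearby representation is unique up to equivalence. If $\pi,\pi'$ are unitary representations of $G$, then $\|\pi(g)-\pi'(g)\|_\infty\le\sup|\ell|\cdot\|d\pi-d\pi'\|_\infty$. When the right-hand side is less than $1$, the intertwiner $\int\pi(g)\pi'(g)^*\,dg$ is invertible.
\end{remark}

\section{The conjecture of Ioos, Kazhdan and Polterovich}\label{sec:conj}

In this section $\fk\ne0$ is compact semisimple and $p=\infty$. After Theorem \ref{thm:ss}, the only task left for the Casimir condition is to tell us which representation is close to $x$.

We first recall some standard facts, see \cite[Chapter 4]{Varadarajan} and \cite[Chapter 3]{Humphreys}. Let $\ft\subset\fk$ be maximal abelian, of dimension $n$, and view $\ft^*$ as a subspace of $\fk^*$ by means of the inner product. Let $\Lambda\subset\ft^*$ be the weight lattice, where $a\in\ft$ acts on a vector of weight $\mu$ by $i\mu(a)$. We fix a Weyl chamber and write $V_\mu$ for the irreducible representation with highest weight $\mu$.

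The invariants in the symmetric algebra $S(\fk)$ are generated by homogeneous polynomials $q_1,\dots,q_n$ on $\fk^*$, of degrees $d_j\ge2$. We may take $q_1=\sum_le_l^2$ for an orthonormal basis $(e_l)$. The map
\[
Q=(q_1,\dots,q_n):\ft^*\to\RR^n
\]
is injective on the closed Weyl chamber, and its differential is invertible at every regular point. For linear $x:\fk\to\fu(\HH)$, we define $q_j(x)$ by symmetric ordering, that is, by the linear extension of
\[
a_1\cdots a_d\mapsto\frac{(-i)^d}{d!}\sum_{\sigma\in S_d}x(a_{\sigma(1)})\cdots x(a_{\sigma(d)}).
\]
In particular, $q_1(x)=-\sum_lx(e_l)^2$ is the quadratic Casimir operator. If $\rho$ is irreducible with highest weight $\mu$, then $q_j(\rho)=\chi_j(\mu)I$. Here $\chi_j$ is a polynomial of degree $d_j$ on $\ft^*$ whose leading part is $q_j|_{\ft^*}$.

If only the quadratic Casimir operator is prescribed, we get the following.

\begin{corollary}\label{cor:casimir}
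For every $r>0$ there are $k_0$ and $C$ with the following property. Let $k\ge k_0$ and $0\le\omega\le rk^2$, and assume that
\[
\|q_1(x)-\omega I\|_\infty\le r,\qquad\df_\infty(x)\le r/k .
\]
Then there is a representation $\rho$ with $\|x-\rho\|_\infty\le C/k$, and the highest weights of its irreducible summands lie in
\[
M=\{\mu\in\Lambda\text{ dominant}:\ |\chi_1(\mu)-\omega|\le C\}.
\]
In particular $M\ne\emptyset$, and $\rho$ is irreducible if $\dim\HH<2\min_{\mu\in M}\dim V_\mu$.
\end{corollary}
\begin{proof}
Theorem \ref{thm:ss} gives $\rho$ with $\|x-\rho\|_\infty=O(1/k)$. Every unit vector $a$ is part of an orthonormal basis, so $x(a)^*x(a)\le q_1(x)$. Hence $\|x\|_\infty$ and $\|\rho\|_\infty$ are $O(k)$. Exchanging one factor at a time, we obtain
\begin{equation}\label{eq:cas}
\|q_j(x)-q_j(\rho)\|_\infty=O(k^{d_j-2}),\qquad j=1,\dots,n .
\end{equation}
For $j=1$, this shows that each eigenvalue $\chi_1(\mu)$ of $q_1(\rho)$ equals $\omega+O(1)$.
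\end{proof}

The statement $M\neq\emptyset$ is the quantization condition which, for $\mathfrak{su}(2)$, forces $c\in\mathbb Z$. In higher rank, the quadratic Casimir operator does not determine the highest weight even of an exact representation: it cannot distinguish $V_\mu$ from its dual. If we prescribe all Casimir operators, the theorem of \cite{IKP} carries over in full, including the integrality of $c$ and the formula for the dimension.

\begin{theorem}\label{thm:conj}
Fix a regular dominant weight $\lambda\in\Lambda$, an element $c\in\ft^*$ and $r>0$. There are $k_0$ and $C$ with the following property. Let $k\ge k_0$ be an integer and let $x:\fk\to\fu(\HH)$ satisfy
\[
\|q_j(x)-\chi_j(k\lambda+c)I\|_\infty\le rk^{d_j-2}\quad(j=1,\dots,n),\qquad\df_\infty(x)\le r/k .
\]
Then $c\in\Lambda$, and there is a representation $\rho$, equivalent to a multiple of $V_{k\lambda+c}$, with
\[
\|x-\rho\|_\infty\le C/k .
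\]
If moreover $\dim\HH<2\dim V_{k\lambda+c}$, then $\dim\HH=\dim V_{k\lambda+c}$ and $\rho$ is irreducible.
\end{theorem}
\begin{proof}
After enlarging $r$, we can apply Corollary \ref{cor:casimir}. Let $\mu$ be the highest weight of an irreducible summand of the resulting $\rho$. Then $|\mu|\le\|\rho\|_\infty=O(k)$. The polynomial maps $Q_k(\nu)=(k^{-d_j}\chi_j(k\nu))_{j=1}^n$ converge to $Q$, together with their derivatives, uniformly on bounded sets. By \eqref{eq:cas} and the assumption,
\begin{equation}\label{eq:Qk}
|Q_k(\mu/k)-Q_k(\lambda+c/k)|=O(k^{-2}).
\end{equation}
Every limit point $\nu$ of such elements $\mu/k$, as $k\to\infty$, is dominant and satisfies $Q(\nu)=Q(\lambda)$, so that $\nu=\lambda$. Thus $\mu/k\to\lambda$, uniformly in $x$ and $\mu$.

Since the differential of $Q$ at $\lambda$ is invertible, there are a ball around $\lambda$ and $\kappa>0$ such that $|Q_k(\nu)-Q_k(\nu')|\ge\kappa|\nu-\nu'|$ on this ball for all large $k$. Hence \eqref{eq:Qk} gives
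\[
|(\mu-k\lambda)-c|=O(1/k).
\]
As $\mu-k\lambda$ belongs to the lattice $\Lambda$, this forces $c\in\Lambda$ and $\mu=k\lambda+c$ once $k$ is large.
\end{proof}

For $\mathfrak{su}(2)$ and the fundamental weight $\lambda$, these are the hypotheses of \cite[Theorem 1.2]{IKP}, up to a shift of $c$ by one and a change of $r$. The conclusion is stronger by a factor $1/k$, and it cannot be improved further:

\begin{example}
Let $c\in\Lambda$ and let $\rho_k$ be the representation on $V_{k\lambda+c}$. For small fixed $\theta>0$, the map $x=(1+\theta k^{-2})\rho_k$ satisfies the hypotheses of Theorem \ref{thm:conj}. Let $a\in\ft$ be a positive coroot. Then $-ix(a)$ has the eigenvalue $(1+\theta k^{-2})(k\lambda+c)(a)$, whose distance from $\mathbb Z$ is asymptotic to $\theta\lambda(a)/k$. On the other hand, $-i\rho(a)$ has integer spectrum for every representation $\rho$. Thus $\dist_\infty(x)$ is of exact order $1/k$.
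\end{example}

\section{Passing to compact Lie algebras with center}\label{sec:center}

Let now $\fg=\fk\oplus\fz$, where $\fk$ is compact semisimple and $\fz$ is the center. It is not enough to apply Theorem \ref{thm:ss} to $x|_\fk$. The operators $x(z)$, $z\in\fz$, may be very large, so they need not almost commute with a small perturbation of $x|_\fk$. Instead, we go through the construction again and keep track of the derivatives in the central directions.

\begin{proposition}\label{prop:center}
Let $x:\fk\oplus\fz\to\fu(\HH)$ be linear, with $\eps=\df_p(x)$ sufficiently small. Then there is a linear map $\tilde x:\fk\oplus\fz\to\fu(\HH)$ such that $\tilde x|_\fk$ is a representation, $\tilde x(\fz)$ commutes with $\tilde x(\fk)$, and
\[
\|x-\tilde x\|_p\lesssim\eps,\qquad\df_p(\tilde x)\lesssim\eps .
\]
\end{proposition}
\begin{proof}
We may assume $\fk\neq0$. Define $U$ from $x|_\fk$ as before, and put $\YY=\{x(z):z\in\fz,\ |z|\le1\}$. The formula $[y,e^X]=\int_0^1e^{tX}[y,X]e^{(1-t)X}\,dt$ shows that $|U(g)|_\YY\lesssim\eps$. Together with Lemma \ref{lem:U}(1) and the product rule, this gives $\|U(gh)-U(g)U(h)\|_{C^1}\lesssim\eps$. Lemma \ref{lem:avg} therefore yields a representation $\pi$ which satisfies \eqref{eq:close} and, in addition, $|\pi(g)|_\YY\lesssim\eps$.

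Form $W=f*I$ and its unitary part $V$ with this $\pi$. Then \eqref{eq:final} holds. Moreover $|W|_\YY\lesssim\eps$ by the product rule, and so $|V|_\YY\lesssim\eps$ by Lemma \ref{lem:polar} with $X=Y\in\YY$. Let $\mathbb E(A)=\int_G\pi(g)A\pi(g)^*\,dg$ be the conditional expectation onto the commutant of $\pi$, and set
\[
\tilde x(a+z)=V\big(d\pi(a)+\mathbb E(x(z))\big)V^*,\qquad a\in\fk,\ z\in\fz .
\]
The two algebraic properties hold by construction. For $y\in\YY$ we have
\[
\|y-\mathbb E(y)\|_p\le\sup_g|\pi(g)|_\YY\lesssim\eps,\qquad\|y-VyV^*\|_p\le|V|_\YY\lesssim\eps .
\]
With \eqref{eq:final}, this proves $\|x-\tilde x\|_p\lesssim\eps$. Finally, $\mathbb E$ is a bimodule map over its range, so that
\[
[\mathbb E(y),\mathbb E(y')]=\mathbb E\big([y,y']\big)-\mathbb E\big([y-\mathbb E(y),\,y'-\mathbb E(y')]\big).
\]
For $y,y'\in\YY$, the right-hand side has norm $\lesssim\eps+\eps^2$. Hence $\df_p(\tilde x)\lesssim\eps$.
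\end{proof}

If $\dim\fz\le1$, then $\tilde x$ is already a representation. For $\dim\fz=2$, we use the sharp form of Lin's theorem due to Kachkovskiy and Safarov \cite{KS}: there is an absolute constant $C$ such that for any two Hermitian matrices $X,Y$ of the same size there are commuting Hermitian matrices $X',Y'$ with
\[
\|X-X'\|_\infty+\|Y-Y'\|_\infty\le C\,\|[X,Y]\|_\infty^{1/2}.
\]
The commutant of $\tilde x(\fk)$ is a direct sum of full matrix algebras. In each summand, we apply this result to the components of $i\tilde x(z_1)$ and $i\tilde x(z_2)$, where $z_1,z_2$ is a basis of $\fz$. This produces a representation of $\fg$, and we arrive at:

\begin{corollary}\label{cor:center}
Let $\fg$ be compact with center $\fz$, and let the defect of $x$ be sufficiently small.
\begin{enumerate}[(1)]
\item If $\dim\fz\le1$, then $\dist_p(x)\lesssim\df_p(x)$ for all $1\le p\le\infty$.
\item If $\dim\fz=2$, then $\dist_\infty(x)\lesssim\df_\infty(x)^{1/2}$.
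\end{enumerate}
\end{corollary}

\section{Stability of arbitrary real Lie algebras}\label{sec:all}

Let $\fg$ be any finite-dimensional real Lie algebra. For $a\in\fg$, let $\fg_a\subset\fg$ be the subspace whose complexification is the sum of the generalized eigenspaces of $\ad a$ for the eigenvalues off the imaginary axis. Let $\fn$ be the subalgebra generated by all $\fg_a$. It is invariant under all automorphisms of $\fg$, hence it is an ideal. A quotient $\fg/\mathfrak i$ is of type R precisely when $\mathfrak i$ contains every $\fg_a$. Thus $\fg_R=\fg/\fn$ is the largest quotient of type R. The ideal $\fn$ turns out to be irrelevant for stability.

\begin{lemma}\label{lem:hyp}
If $\eps=\df_p(x)\le1$, then $\|x(b)\|_p\lesssim\eps|b|$ for all $b\in\fn$.
\end{lemma}
\begin{proof}
Let $X\in\fu(\HH)$ and $\operatorname{Re}\zeta>0$. For every operator $A$,
\[
A=\int_0^\infty e^{-\zeta t}e^{tX}\big(\zeta A-[X,A]\big)e^{-tX}\,dt .
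\]
Hence $|\operatorname{Re}\zeta|\,\|A\|_p\le\|[X,A]-\zeta A\|_p$. Replacing $(X,\zeta)$ by $(-X,-\zeta)$ gives the same inequality for $\operatorname{Re}\zeta<0$. Extend $x$ complex linearly. For $a\in\fg$ and $b\in\fg_{\mathbb C}$ we get
\[
|\operatorname{Re}\zeta|\,\|x(b)\|_p\le\|x((\ad a-\zeta)b)\|_p+\|F_x(a,b)\|_p .
\]
Call $b$ \emph{negligible} if there is a constant $C_b$ with $\|x(b)\|_p\le C_b\df_p(x)$ for all $\HH$, $p$ and $x$ with $\df_p(x)\le1$. By induction on $j$, all elements of $\ker(\ad a-\zeta)^j$ are negligible when $\operatorname{Re}\zeta\ne0$. The negligible elements form a subspace, which is a subalgebra because
\[
\|x([b,b'])\|_p\le2\|x(b)\|_p\|x(b')\|_p+\|F_x(b,b')\|_p .
\]
It therefore contains $\fn$. Choosing a basis of $\fn$ gives a uniform constant.
\end{proof}

Let $P:\fg\to\fg_R$ be the quotient map and $S$ a linear right inverse of it. The elements $a-SPa$ and $[Sa,Sb]-S[a,b]$ belong to $\fn$. For $\df_p(x)\le1$, Lemma \ref{lem:hyp} thus shows that $\bar x=x\circ S$ satisfies
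\begin{equation}\label{eq:quot}
\df_p(\bar x)\lesssim\df_p(x),\qquad\dist_p(x)\lesssim\dist_p(\bar x)+\df_p(x).
\end{equation}
Consequently, the estimates of Corollary \ref{cor:center} pass from $\fg_R$ to $\fg$.

We turn to the obstructions. Let $\fr$ be the solvable radical of $\fg$. Every subalgebra of $\fu(\HH)$ is reductive, so that
\begin{equation}\label{eq:rad}
\rho([\fg,\fr])=0\quad\text{for every representation }\rho .
\end{equation}
The first obstruction comes from almost commuting matrices. Part (2) below is the well-known signature argument for spin matrices, cf.\ \cite{Choi,HL}.

\begin{lemma}\label{lem:ab}
Let $m=\dim\fg/[\fg,\fg]$.
\begin{enumerate}[(1)]
\item If $m\ge2$, then $\fg$ is not $p$-stable for any $p<\infty$. Moreover, for every $t>0$ there is $x$ with $\df_\infty(x)\lesssim t^2$ and $\dist_\infty(x)\gtrsim t$.
\item If $m\ge3$, then $\fg$ is not $\infty$-stable.
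\end{enumerate}
\end{lemma}
\begin{proof}
Since $\fg=\fr+[\fg,\fg]$, there are $b_1,\dots,b_m\in\fr$ and linear forms $\varphi_j$ vanishing on $[\fg,\fg]$ with $\varphi_j(b_l)=\delta_{jl}$. Given up to $m$ Hermitian matrices $X_j$, put $x=i\sum_j\varphi_jX_j$. Then $\df_p(x)\lesssim\max_{j,l}\|[X_j,X_l]\|_p$. For any representation $\rho$, the Hermitian matrices $Y_j=-i\rho(b_j)$ commute by \eqref{eq:rad}, and $\|X_j-Y_j\|_p\lesssim\|x-\rho\|_p$. It remains to bound $\max_j\|X_j-Y_j\|_p$ from below. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices.

(1) Take $X_j=t\sigma_j\otimes I_N$ for $j=1,2$. All $2N$ singular values of $[X_1,X_2]$ equal $2t^2$. Write $X_j-Y_j=E_j+R_j$, where $R_j$ is the spectral part belonging to the eigenvalues of modulus larger than $t/4$. Then $\|E_j\|_\infty\le t/4$, so
\[
[X_1-E_1,X_2-E_2]=[Y_1,R_2]+[R_1,Y_2+R_2]
\]
differs from $[X_1,X_2]$ by at most $\frac98t^2$ in operator norm. It is therefore invertible, and $2N\le2\rank R_1+2\rank R_2$. This gives
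\[
\max_j\|X_j-Y_j\|_p\ge\frac t4\Big(\frac N2\Big)^{1/p},\qquad\|[X_1,X_2]\|_p=2t^2(2N)^{1/p}.
\]
For $p<\infty$, choose $t=N^{-1/p}$ and let $N\to\infty$. For $p=\infty$, choose $N=1$.

(2) Let $S_1,S_2,S_3$ be the spin matrices for spin $N$, and take $X_j=S_j/N$. Their commutators have operator norm at most $1/N$. By the Clebsch--Gordan decomposition, $\sum_jX_j\otimes\sigma_j$ has the eigenvalue $1$ with multiplicity $2N+2$, on a space of dimension $4N+2$. As the $Y_j$ commute, the eigenvalues of $\sum_jY_j\otimes\sigma_j$ come in pairs of opposite sign, so at most $2N+1$ of them are positive. By the min-max principle, $\sum_j\|X_j-Y_j\|_\infty\ge1$.
\end{proof}

The second obstruction comes from two families of algebras. One consists of the Euclidean algebras $\mathfrak e(E)=\mathfrak{so}(E)\ltimes E$ of real inner product spaces $E$. The other consists of the Heisenberg algebras $\mathfrak h_d$, $d\ge1$, with basis $u_1,\dots,u_d,v_1,\dots,v_d,z$ and nonzero brackets $[u_j,v_j]=z$. Every remaining case leads to one of them.

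\begin{lemma}\label{lem:structure}
Assume that $\fg_R$ is not compact. Then there is $b\in[\fg,\fr]$ for which one of the following holds.
\begin{enumerate}[(a)]
\item There is a homomorphism $\varphi:\fg\to\mathfrak e(E)$ with $\varphi(b)\in E\setminus\{0\}$.
\item There is a surjective homomorphism $\varphi:\fg\to\mathfrak h_d$ with $\varphi(b)=z$.
\end{enumerate}
\end{lemma}
\begin{proof}
A quotient map sends the radical onto the radical. We may therefore replace $\fg$ by a noncompact quotient of $\fg_R$ of the least possible dimension. Then $\fg$ is of type R, and all its proper quotients are compact.

A semisimple algebra of type R is compact, since its Killing form is nondegenerate and negative semidefinite. So a Levi subalgebra $\fk\cong\fg/\fr$ is compact. The ideal $E=[\fg,\fr]$ is nonzero, as otherwise $\fg=\fk\oplus\fr$ would be compact. Every nonzero ideal contains $E$, because the radical of a compact quotient is central. Thus $E$ is a minimal ideal. It is irreducible as a $\fg$-module and, being solvable, it is abelian. Choose a $\fk$-invariant complement $\fa$ of $E$ in $\fr$. Then $[\fk,\fa]\subset\fa\cap E=0$.

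Suppose first that $[\fg,E]=0$. Then $\dim E=1$. Both $\fk$ and the kernel of the skew form $[\cdot,\cdot]:\fa\times\fa\to E$ are ideals which do not contain $E$, so they vanish. Hence $\fg$ is a Heisenberg algebra, and (b) holds.

Suppose now that $[\fg,E]\ne0$. For $a\in\fa$, the operator $\ad a|_E$ commutes with the action of $\fg$, because $[\fg,a]\subset E$ and $E$ is abelian. By Schur's lemma, these operators generate, together with the identity, a field isomorphic to $\RR$ or $\mathbb C$. Their spectra are purely imaginary. Hence they all vanish, or they are real multiples of one complex structure which commutes with $\fk$. In both cases, averaging over a compact group gives a $\fg$-invariant inner product on $E$.

Next we find a subalgebra $\mathfrak c$ complementary to $E$. If $\ad a|_E\neq0$ for some $a\in\fa$, then $\ad a$ maps $\fg$ into $E$ and is invertible on $E$, so we can take $\mathfrak c=\ker\ad a$. Otherwise, $E$ is a nontrivial irreducible $\fk$-module. Then $[\fa,\fa]\subset E$ consists of $\fk$-invariant vectors and hence vanishes, so we can take $\mathfrak c=\fk\oplus\fa$. Now $\varphi(a+v)=\ad a|_E+v$, for $a\in\mathfrak c$ and $v\in E$, is a homomorphism as in (a).
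\end{proof}

For the Euclidean algebras, the required examples come from the In\"on\"u--Wigner contraction \cite{IW}. For the Heisenberg algebras, we cut off the Fock representation on a logarithmic scale.

\begin{lemma}\label{lem:examples}
There are linear maps of arbitrarily small defect with the following properties.
\begin{enumerate}[(a)]
\item For $1\le p\le\infty$ and $0\neq v\in E$, there are $x_N:\mathfrak e(E)\to\fu(\HH_N)$ with $\df_p(x_N)\to0$ such that $\|x_N(v)\|_p$ is a positive constant.
\item There are $x_N:\mathfrak h_d\to\fu(\HH_N)$ with $\df_\infty(x_N)\to0$ and $\|x_N(z)\|_\infty=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) As a vector space, $\mathfrak s=\mathfrak{so}(E\oplus\RR)$ equals $\mathfrak{so}(E)\oplus E$. Its bracket differs from that of $\mathfrak e(E)$ only on $E\times E$. Let $\tau$ be the complexified defining representation of $\mathfrak s$. If $p=\infty$, let $\tau_N$ be its $N$-th tensor power and $M_N=N$. If $p<\infty$, let $\tau_N$ be the direct sum of $N$ copies and $M_N=N^{1/p}$. In either case, $\|\tau_N(a)\|_p=M_N\|\tau(a)\|_p$ for all $a\in\mathfrak s$. Put
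\[
x_N(A+w)=\tau_N(A)+M_N^{-1}\tau_N(w),\qquad A\in\mathfrak{so}(E),\ w\in E .
\]
Then $F_{x_N}(A+w,A'+w')=M_N^{-2}\tau_N([w,w']_{\mathfrak s})$. Hence $\df_p(x_N)\lesssim M_N^{-1}$, while $\|x_N(v)\|_p=\|\tau(v)\|_p>0$.

(b) Let $a_1,\dots,a_d$ be the annihilation operators on the finitely supported sequences in $\ell^2(\mathbb N_0^d)$, and let $\mathcal N=\sum_ja_j^*a_j$. Put $s(-1)=s(0)=1$ and
\[
s(m)=\max\Big\{0,\ 1-\frac1N\sum_{l=1}^m\frac1l\Big\},\qquad m\ge1 .
\]
Then $m\,|s(m)-s(m-1)|\le1/N$, and $s(M)=0$ for some $M$. The operators $A_j=s(\mathcal N)^{1/2}a_j$ and their adjoints leave the finite-dimensional spectral subspace $\HH_N=\{\mathcal N\le M\}$ invariant. They satisfy $[A_j,A_l]=0$ and
\begin{align*}
[A_j,A_l^*]-\delta_{jl}\,s(\mathcal N)&=\big(s(\mathcal N)-s(\mathcal N-1)\big)a_l^*a_j,\\
[s(\mathcal N),A_j]&=\big(s(\mathcal N)-s(\mathcal N+1)\big)A_j .
\end{align*}
Since $a_j$ maps $\{\mathcal N=m\}$ to $\{\mathcal N=m-1\}$ with norm $\sqrt m$, both right-hand sides have operator norm at most $1/N$. So we can take
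\[
x_N(u_j)=\frac{i(A_j+A_j^*)}{\sqrt2},\qquad x_N(v_j)=\frac{A_j-A_j^*}{\sqrt2},\qquad x_N(z)=-is(\mathcal N).\qedhere
\]
\end{proof}

Putting the positive and the negative results together, we obtain the classification.

\begin{theorem}\label{thm:all}
Let $\fg$ be a finite-dimensional real Lie algebra and $\fg_R$ its largest quotient of type R.
\begin{enumerate}[(1)]
\item If $\fg_R$ is compact with center of dimension at most one, then $\fg$ is $p$-stable for all $1\le p\le\infty$. For small defect, $\dist_p(x)\lesssim\df_p(x)$.
\item If $\fg_R$ is compact with center of dimension two, then $\fg$ is $p$-stable only for $p=\infty$. For small defect, $\dist_\infty(x)\lesssim\df_\infty(x)^{1/2}$, and the exponent $\frac12$ is optimal.
\item In all other cases, $\fg$ is not $p$-stable for any $1\le p\le\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
The estimates in (1) and (2) follow from Corollary \ref{cor:center} and \eqref{eq:quot}. If $\fg_R$ is compact, then $\dim\fg/[\fg,\fg]$ is at least the dimension of its center. So Lemma \ref{lem:ab} gives the remaining claims in (2), and it gives (3) for compact $\fg_R$.

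Let $\fg_R$ be noncompact, and take $\varphi$ and $b$ from Lemma \ref{lem:structure}. In case (b) we have $\dim\fg/[\fg,\fg]\ge2$, so Lemma \ref{lem:ab} settles $p<\infty$. In case (b) with $p=\infty$, and in case (a) with any $p$, we use the maps $x_N$ of Lemma \ref{lem:examples}. They satisfy $\df_p(x_N\circ\varphi)\to0$. By \eqref{eq:rad},
\[
\dist_p(x_N\circ\varphi)\ge\|x_N(\varphi(b))\|_p/|b| ,
\]
and the right-hand side is a positive constant.
\end{proof}

\begin{remark}
The linear rate in (1) is optimal unless $\fg$ is abelian. To see this, take $\HH=\mathbb C$ and $x=it\varphi$, where $\varphi$ is a real linear form which does not vanish on $[\fg,\fg]$. Both the defect and the distance are then of order $t$.
\end{remark}

\begin{example}
If $\fg$ is semisimple, then $\fg_R$ is the sum of its compact simple ideals. Hence every real semisimple Lie algebra is stable at a linear rate, and so are $\fu(n)$ and the algebra of the $ax+b$ group. The algebra $\fu(2)\oplus\fu(1)$ is stable only in operator norm, with exponent $\frac12$. The algebra of rigid motions of $\RR^3$ is perfect, and yet it is not stable in any Schatten norm.
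\end{example}

\end{document}
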